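# A sharp Lyapunov criterion for generalized synchronization in mutually coupled oscillators and networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that generalized synchronization in a typical network of mutually coupled chaotic oscillators is governed by the sum of the $d$ largest Lyapunov exponents, where $d$ is the dimension of the observed node. If the sum is negative, this node determines all the others, through a relation that is Lipschitz or nearly so on sets of probability close to one. If the sum is positive, no Hölder relation holds on any set of positive probability. For three-dimensional nodes the threshold is therefore $\lambda_1+\lambda_3=0$, rather than $\lambda_3=0$.

## INTRODUCTION

Generalized synchronization (GS) is the form of chaotic synchronization suited to nonidentical systems [1–3]. For a drive $x$ and a response $u$ it means that, on the attractor,
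$$u=F(x).\tag{1}$$
This case is well understood. The function $F$ appears when the conditional Lyapunov exponents of the response become negative [2,3]. It is differentiable if the response contracts fast enough (strong GS). Otherwise it is in general only Hölder continuous (weak GS) [3–5].

Under mutual coupling there are no conditional exponents, and the auxiliary system test fails [6]. Moskalenko, Koronovskii, Hramov and Boccaletti [7] proposed to call a network synchronized when the state of one node fixes the states of all the others. For three-dimensional nodes they gave the criterion
$$\lambda_1>0,\qquad \lambda_2=0,\qquad \lambda_3<0,\tag{2}$$
supported by a heuristic argument and by simulations. Further numerical studies are in [8,9]. Ref. [9] argues that the relation may have to include the prehistory.

The known rigorous results answer different questions. Normal hyperbolicity gives a smooth synchronization manifold when the coupling is strong enough [10]. Joly [11] showed that a generic network is determined by one node observed over a time interval, whether or not it is synchronized. Barański, Gutman and Śpiewak [12] showed that a fixed measure is projected almost surely injectively onto almost every $d$-plane if its dimension is below $d$, and not if it is above $d$. They also studied the regularity of the inverse. In a network, however, the projection is prescribed, and changing the equations changes the measure.

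In this paper we prove a two-sided criterion for an arbitrary strongly connected network. The coupling is held fixed, it need not be strong, and uniform hyperbolicity is not assumed. Condition (2) turns out to be insufficient, and the weak regime turns out to be absent.

## I. GENERALIZED SYNCHRONIZATION AND SUMS OF LYAPUNOV EXPONENTS

Consider $N\ge2$ oscillators
$$\dot x_i=X_i(x)=f_i(x_i)+h_i(x),\qquad x_i\in\mathbb R^{d_i},\quad d_i\ge2,\tag{3}$$
of total dimension $m$, with a fixed smooth coupling $h$. For $j\ne i$, there is a *link* $j\to i$ if $B_{ij}(x)=\partial h_i/\partial x_j$ is a nonzero matrix at every $x$. We assume that every node can be reached from every other along links. Linear diffusive coupling on a connected graph qualifies, even if it acts through one variable only.

The node dynamics $f=(f_1,\dots,f_N)$ ranges over $C^r$ fields, with $C^r$ convergence on compact sets. A set of fields is *shy* if it lies in a Borel set $Z$ for which some compactly supported probability $\mathbb P$ satisfies $\mathbb P\{g:f+g\in Z\}=0$ for all $f$. Its complement is *prevalent*. Prevalent sets are dense and are closed under countable intersections [13].

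By a *natural measure* we mean a chaotic hyperbolic Sinai–Ruelle–Bowen measure. This is a compactly supported ergodic probability $\mu$ that is absolutely continuous along unstable manifolds and whose exponents $\lambda_1\ge\dots\ge\lambda_m$ include a positive one and exactly one zero.

The nearest neighbor method [1] asks whether states that are close in node $k$ are close in the whole network. Its quantitative form on a set $G$ is
$$|p-q|\le C|p_k-q_k|^\alpha\qquad\text{for all }p,q\in G.\tag{4}$$

**Theorem.** *There is $r_0(m)$ such that, for every finite integer $r\ge r_0$ and prevalent $f$, the following holds for every natural measure $\mu$ and every node $k$. Put $d=d_k$ and $S=\lambda_1+\dots+\lambda_d$.*

*(a) If $S<0$, then $x=F(x_k)$ almost everywhere, for a Borel map $F$. There are compact sets $G$, of measure arbitrarily close to one, on which (4) holds for every $\alpha<1$. If $\lambda_{d+1}<\lambda_d$, it also holds for $\alpha=1$, and the restriction of $F$ to the projection of $G$ is differentiable.*

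*(b) If $S>0$, then (4) fails on every set of positive measure, for all $C$ and all $\alpha>0$.*

For $d=3$ the condition $S<0$ reads
$$\lambda_2=0,\qquad \lambda_1+\lambda_3<0.\tag{5}$$
In general it says that the Kaplan–Yorke dimension [14] is below $d$. The Kaplan–Yorke conjecture is not assumed.

The proof perturbs the nodes in tiny cells that a trajectory visits only once. Such a perturbation plays the role of the independent noise in the work of Ledrappier and Young on random maps [15]. Localized random perturbations were used to study typical physical measures by Tsujii [16].

We write $p(t)=\varphi^tp$ for the flow and $\Phi_p(t,s)$ for its linearization from time $s$ to time $t$. The maps $\pi_i$ and $\iota_i$ are the projection on node $i$ and its inclusion, and $\pi=\pi_k$. Positive constants $c,C$ may change from line to line.

## II. THE CURVE TRACED BY A SINGLE NODE

Let $y^1$ be the first coordinate of a node state $y$. Let $U$ be the open set of states at which $X_i^1\ne0$ for all $i$ and, for every link, the range of $B_{ij}$ is not contained in the line of $X_i$. For $p\in U$ the curve $p_i(t)$ is locally a graph over $y^1$. Denote by $\Gamma_p^i(s)$ its point with first coordinate $p_i^1+s$.

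The *order* of a function at zero is the degree of its first nonzero Taylor term. An order is *bounded* if it is at most a number depending only on $m$. Finitely many such numbers occur below, and $r_0$ is taken large compared with them.

**Lemma 1.** *For prevalent $f$:*

*(i) every nonstationary trajectory lies in $U$ at all but countably many times;*

*(ii) for some $R=R(m)$, each map $\mathcal J_i(p)=(\partial_s^l\Gamma_p^i(0))_{0\le l\le R}$ is an injective immersion of $U$;*

*(iii) for $p\in U$ and every $m\times d_k$ matrix $V$ of full rank, $\det(\pi_k\Phi_p(t,0)V)$ has bounded order.*

*Proof.* We first set up a transversality principle. Each function $\psi(t)$ considered below depends on $f$ and on a parameter $u$ of dimension at most $m^2+m$. The parameter consists of one or two base points and possibly a vector or a matrix. Call $(u,f)$ *controllable* if there are $m^2+m+1$ perturbations of $f$ whose first variations $\delta\psi$ have distinct orders, all at most a given bound $R'$. We claim that, for prevalent $f$, $\psi$ has order at most $R'$ at every controllable $(u,f)$.

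Only finite jets at the base points matter. By Hermite interpolation, the perturbations may be taken in the space $P$ of polynomial node fields of degree at most $2r+1$. Choose $m^2+m+1$ scalar Taylor coefficients of $\psi$ of degree at most $R'$. Consider the pairs $(u,e)$, $e\in P$, at which these coefficients vanish for $f+e$ and have independent differentials in $e$. They form a $C^1$ manifold of dimension less than $\dim P$, whose projection to $P$ is null. There are finitely many choices of coefficients, and the resulting exceptional set of fields is an $F_\sigma$ set. This proves the claim.

There is a simple test for controllability. If $X_j(p)\ne0$, let $g(y)$ be a coordinate of $y-p_j$ with nonzero velocity, and write $g(s)=g(p_j(s))$. Suppose that multiplying a fixed perturbation of $f_j$ by $g^l$ gives
$$\delta\psi(t)=\int_0^t\mathcal K(t,s)\,g(s)^l\,ds,\tag{6}$$
where $\mathcal K$ has bounded order $R_0$ and lowest homogeneous part $\mathcal K_0$. The first possible term of (6) is $\dot g(0)^l\,t^{R_0+l+1}\int_0^1\mathcal K_0(1,\sigma)\sigma^ld\sigma$. The integral is a nonzero rational function of $l$ with at most $R_0$ zeros, so $(u,f)$ is controllable.

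For a perturbation $e(y)$ of $f_j$, and for $i\ne j$, we have
$$\delta p(t)=\int_0^t\Phi_p(t,s)\iota_je(p_j(s))\,ds,\qquad \pi_i\Phi_p(t,s)\iota_j=(t-s)B_{ij}(p)+O(t^2+s^2).\tag{7}$$

*(i)* Let $X_j(p)\ne0$ and $j\to i$. Take $\psi=p_i(t)-p_i$ and $e=bg^l$ with $B_{ij}(p)b\ne0$. The test applies, so zeros of $X_i(p(t))$ do not accumulate at $0$.

Next let $X_i(p)\ne0$. Take $\psi=X_i^1(p(t))$, or $\psi=X_i(p(t))\wedge B_{ij}(p(t))b_0$ with $B_{ij}(p)b_0\ne0$. For suitable $b$, the perturbation $bg^l$ of $f_i$ gives a variation of order $l$. The zeros of these functions therefore do not accumulate at $0$ either.

On a nonstationary trajectory, some $X_j$ is nonzero near any given time. Following the links from $j$ proves (i).

*(ii), injectivity.* Let $p\ne q$ lie in $U$. We show that $\Gamma_p^i-\Gamma_q^i$ has bounded order for all $i$. This is clear at a node where $p$ and $q$ differ. Suppose it holds at $j$, and let $j\to i$.

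There is a function $Q$ that vanishes on the local curve $q_j(t)$ and has bounded order along $p_j(t)$. If $p_j\ne q_j$, take it locally constant. Otherwise take a component of $y-\Gamma^j_q(y^1-q_j^1)$. Choose $b$ with $B_{ij}(p)b\wedge X_i(p)\ne0$ and perturb $f_j$ by $bQg^l$. This leaves $q(t)$ unchanged.

Written as a function of time, the variation of $\Gamma_p^i$ is $N_i(t)\delta p_i(t)$, where $N_i(t)$ projects along $X_i(p(t))$ onto $\{y^1=0\}$. By (7) the test applies. Induction along links finishes the argument.

*(ii), immersion.* Let $v$ not be parallel to $X(p)$, and put $v(t)=\Phi_p(t,0)v$. We show that $w_i(t)=X_i(p(t))\wedge v_i(t)$ has bounded order for all $i$.

First we find one such node. If all $w_j(0)$ vanish, then $v_j=c_jX_j(p)$, and $c_j\ne c_i$ for some link $j\to i$. Subtracting $c_iX(p)$ from $v$ does not change $w_i$, so we may assume $c_i=0\ne c_j$. Perturb $f_j$ by $bg^l$, with $l\ge1$ and $b$ as above. The variational equations give, with $c'\ne0$,
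$$\delta p=O(t^{l+1}),\qquad \delta v=c't^l\iota_jb+O(t^{l+1}),\qquad \delta v_i=\frac{c't^{l+1}}{l+1}B_{ij}(p)b+O(t^{l+2}).$$
Since $v_i(t)=O(t)$, the variation $\delta w_i$ has order $l+1$, and the principle applies.

Now suppose that $w_j$ has bounded order. Let $Q$ be a component of $y-\Gamma_p^j(y^1-p_j^1)$, and put $\xi(s)=dQ(p_j(s))$. This is a row of $N_j(s)$, and we choose it so that $\xi(s)v_j(s)$ has the order of $w_j$. The perturbation $bQg^l$, where $b$ may depend on $y^1$, leaves $p(t)$ unchanged and gives
$$\delta\Phi_p(t,0)=\int_0^t\Phi_p(t,s)\,\iota_jb(s)\,\xi(s)\pi_j\Phi_p(s,0)\,g(s)^l\,ds.\tag{8}$$
For a link $j\to i$ and constant $b$ as above, the test applies to $w_i$. Induction gives the assertion for all nodes.

Finally, if $v\ne0$ and $D\mathcal J_i(p)v=0$, then $v_i=0$, so $v$ is not parallel to $X(p)$. The derivative of $\Gamma_p^i$ along $v$ is $N_i(t)v_i(t)$, which has the order of $w_i$. This is a contradiction for large enough $R$.

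*(iii)* Let $M_e(t)$ be the leading $e\times e$ block of $\pi_k\Phi_p(t,0)V$. We show by induction on $e$ that $\det M_e$ has bounded order. The adjugate of $M_e$ has $\det M_{e-1}$ as an entry, and equals $1$ for $e=1$. Hence $\operatorname{adj}M_e=t^{R_1}A+O(t^{R_1+1})$, with $A\ne0$ and $R_1$ bounded.

If $\det M_e$ has order at most $R_1$, we are done. Otherwise $M_e(0)A=0$. Choose $b_0$ with $Ab_0\ne0$, pad vectors with zeros, and put $v=VAb_0$. Then $v\ne0$ and $v_k^1=0$, so $v$ is not parallel to $X(p)$.

Apply (8) with $j=k$ and $b(s)=(\pi_k\Phi_p(0,s)\iota_k)^{-1}b_0$. The variation $\delta\det M_e=\operatorname{tr}(\operatorname{adj}M_e\,\delta M_e)$ has the form (6), with kernel $t^{R_1}[\xi(s)v_k(s)+O(t)]$. This kernel has bounded order. ∎

Let $\mathcal C\subset U$ be compact. Choose $t_*>0$ so that $\mathcal C'=\varphi^{[-3t_*,3t_*]}\mathcal C\subset U$. On these trajectory segments the first coordinate of every node moves monotonically, with speed at least $c$. Put
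$$D(p,q)=\min_{|t|\le t_*}|p-q(t)|.$$

**Lemma 2.** *Let $\Delta$ be small, and let $p,q\in\mathcal C$ satisfy $D(p,q)\ge\Delta$. For each $i$ there is $t_0\in[-\Delta,0]$ such that $|p_i(t_0)-q_i(t)|\ge\Delta^{2R+2}$ for all $|t|\le t_*$.*

*Proof.* If $t_0=0$ does not work, then $|p_i-q'_i|<\Delta^{2R+2}$ for some $q'=q(t')$ with $|t'|\le t_*$. An injective immersion is bi-Lipschitz on compact sets, so $|\mathcal J_i(p)-\mathcal J_i(q')|\ge c\Delta$.

Consider $|s|\le\Delta^2$, on the side corresponding to the past of $p$. By equivalence of norms on polynomials, the Taylor polynomial of degree $R$ of $\Gamma_p^i-\Gamma_{q'}^i$ reaches $c\Delta^{2R+1}$ there. The remainder is $O(\Delta^{2R+2})$. The graphs have bounded slopes, so the corresponding point $\Gamma_p^i(s)$ is at distance at least $c\Delta^{2R+1}-C\Delta^{2R+2}$ from the graph of $\Gamma_{q'}^i$. ∎

## III. TYPICAL TRAJECTORIES OF THE NETWORK

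Fix $f$ as in Lemma 1 and a natural measure $\mu$. Let $\mathcal B$ be a closed ball of integer radius, centered at the origin, that contains the unit neighborhood of $\operatorname{supp}\mu$. Let the integer $L$ bound $X$, $DX$ and $D^2X$ on $2\mathcal B$, and put $\tau=1/(8mL)$.

We use three standard facts.

**(F1)** By the Oseledets theorem with tempered constants [17], for almost every $q$, every $e$, and $-n\le s\le t\le0$,
$$\|\wedge^e\Phi_q(t,s)\|\le\exp[(\lambda_1+\dots+\lambda_e)(t-s)+o(n)].\tag{9}$$
On a $d$-plane spanned by Oseledets vectors with exponents $\lambda_1,\dots,\lambda_d$, the Jacobian of $\Phi_q(s,0)$ is $e^{Ss+o(n)}$.

**(F2)** There are $\chi>0$ and a set $\Lambda$ of positive measure whose points $p$ have local stable discs on which $|\varphi^tz-p(t)|\le e^{-\chi t}$ for $t\ge0$. If $\nu_p$ is normalized volume on the disc, then $\int_\Lambda\nu_p\,d\mu$ is absolutely continuous. This follows from absolute continuity of the stable lamination and of $\mu$ along unstable manifolds [17,18].

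**(F3)** The entropy of $\mu$ is the sum of the positive exponents [19]. By the Brin–Katok theorem [20], for almost every $p$ there is $\eta_0>0$ such that, for large $n$, the points that stay within $\eta_0$ of $p(t)$ on $[-n,0]$ have measure at most $e^{-\lambda_1n/2}$.

Almost every trajectory is nonstationary and nonperiodic, so $\mu(U)=1$ by Lemma 1(i) and Fubini's theorem. By Lemma 1(i,iii), a $d_i$-plane carried by the linearized flow is projected injectively by $\pi_i$ at all but countably many times. Fubini's theorem gives two consequences. Almost everywhere, each $\pi_i$ has rank at least two on the weak unstable manifold. Also, for almost every $q$, the map $\pi$ is injective on some plane $V(q)$ of the kind described in (F1). We choose $V(q)$ measurably.

**Lemma 3.** *For almost every $p$:*

*(i) there is $c>0$ such that $|p_i(-t)-p_i|\ge c\min(t,t^{-2})$ for all $i$ and all $t>0$;*

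*(ii) given $K\ge1$ and $\tau'>0$, call $s\in[-n,0]$ isolated if $|p_i(t)-p_i(s)|>n^{-3}$ for all $i$ and all $t\in[-Kn,0]$ with $|t-s|\ge\tau'$. The times that are not isolated have total length $o(n)$.*

*Proof.* (i) Let $p$ range over one local weak unstable manifold, and let $t\in[n,n+1]$. All the points $p_i(-t)$ lie exponentially close to a single curve of length at most $3L$. Near a point where $\pi_i$ has rank at least two, the points $p$ with $p_i$ within $2n^{-2}$ of that curve have leaf volume $O(n^{-2})$. The Borel–Cantelli lemma gives the bound for large $t$.

For small $t$ the bound follows from $X_i(p)\ne0$. It remains to exclude exact returns. On a nonperiodic trajectory, consider the solutions $s\ne t$ of $p_i(s)=p_i(t)$ with $p(s)\in U$. Those with $p(t)\in U$ are isolated, by Lemma 1(ii). Each of the countably many other $t$ gives countably many $s$. By Fubini's theorem, almost no point has an exact return.

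(ii) Let $G_c$ be the set where (i) holds with constant $c$, and put $\rho=n^{-3}$. For large $n$, a time $s$ with $p(s)\in G_c$ can fail to be isolated only because of a later time. Fix $i$, and let $\mathcal T$ be the set of such $s$.

Choose at least $c|\mathcal T|/(8\rho)$ times $s_j\in\mathcal T$ that are at least $4\rho/c$ apart. By (i), the points $p_i(s_j)$ are at least $4\rho$ apart. Their return times $t_j$ are therefore at least $2\rho/L$ apart.

If $|t-t_j|<\rho/L$, then $|p_i(t)-p_i(s_j)|\le2\rho$. For any fixed $c'>0$ and large $n$, this forces $p(t)\notin G_{c'}$. The trajectory thus spends time at least $c|\mathcal T|/(4L)$ outside $G_{c'}$ during $[-n,1]$. By the ergodic theorem,
$$\limsup_n|\mathcal T|/n\le4Lc^{-1}\bigl(1-\mu(G_{c'})\bigr).$$
Letting $c'\to0$ gives $|\mathcal T|=o(n)$. The times outside $G_c$ have density $1-\mu(G_c)$, and we finish by letting $c\to0$. ∎

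The next lemma compares $\mu$ with Lebesgue measure on initial conditions, which does not depend on $f$. From now on $z(t)$ and $z'(t)$ denote the trajectories that start from $z$ and $z'$ at time $-Kn$.

**Lemma 4.** *There are an integer $K\ge2$ and a constant $C_1$ with the following property. For each $\kappa>0$ there are sets $\Omega_n$, containing almost every point for all large $n$, and probabilities $\nu_{n,p}$, $p\in\Omega_n$. For large $n$ they satisfy $\int_{\Omega_n}\nu_{n,p}\,d\mu\le e^{C_1\kappa n}\mathrm{Leb}$, and $\nu_{n,p}$-almost every $z$ satisfies*
$$|z(t)-p(t)|\le e^{-\kappa n}\ \text{ on }[-Kn,0],\qquad |z(t)-p(t)|\le e^{-(L+1)n}\ \text{ on }[-n,0].\tag{10}$$

*Proof.* In (F2), condition $\nu_p$ on a set where the averaged density is bounded, and keep only those $p$ that give this set probability at least $1/2$. We may thus assume $\int_\Lambda\nu_p\,d\mu\le C\,\mathrm{Leb}$.

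Take $K\ge1+(L+1)/\chi$. Let $p\in\Omega_n$ if the set of $\sigma\in[2\kappa n/\chi,3\kappa n/\chi]$ with $p(-Kn-\sigma)\in\Lambda$ has length at least one. By the ergodic theorem this holds eventually for almost every $p$.

Let $\nu_{n,p}$ be the average of $\varphi^\sigma_*\nu_{p(-Kn-\sigma)}$ over these $\sigma$. Then (10) follows from (F2). The measure $\mu$ is invariant, and $\varphi^\sigma$ multiplies densities by at most $e^{mL\sigma}$. Hence $C_1=1+3mL/\chi$ works. ∎

We call such a point $z$ a *shadow* of $p$.

Let $\zeta>0$ and $S'$ be rational, with $|S'-S|<\zeta/4$. Call a point $q$ *$n$-regular* if its trajectory lies in $\mathcal B$ on $[-n,0]$ and, for $-n\le s\le t\le0$,
$$\|\wedge^d\Phi_q(t,s)\|\le e^{S'(t-s)+\zeta n},\qquad \|\wedge^d(\pi\Phi_q(0,s))\|\ge e^{-S's-\zeta n}.\tag{11}$$
By (F1) and the choice of $V(q)$, almost every point is $n$-regular for all large $n$.

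**Lemma 5.** *Let $n$ be large, $q$ be $n$-regular, $0\le\ell\le n$ and $\eta\le e^{-4\zeta n}$. Consider the trajectories $u(t)$ with $|u(t)-q(t)|\le\eta$ on $[-\ell,0]$ and $|\pi u(0)-\pi q|\le\rho$. Their initial points $u(-\ell)$ fill a volume at most $C\rho^de^{-S'\ell+\zeta n}$.*

*Proof.* Let $M$ be the propagator over $[-\ell,0]$ of any linear system whose matrix is within $L\eta$ of $DX(q(t))$. Variation of constants, (11) and Gronwall's inequality give
$$\|\wedge^dM-\wedge^d\Phi_q(0,-\ell)\|\le Cn\eta\,e^{S'\ell+2\zeta n}.\tag{12}$$
Choose a $d$-plane $\Pi$ on which $\pi\Phi_q(0,-\ell)$ has the largest Jacobian. By (11) and (12), every such $M$ satisfies $|\det(\pi M|_\Pi)|\ge\frac12e^{S'\ell-\zeta n}$.

This applies to the linearization along each of our trajectories. It also applies to the linear equation for the difference of two of them. Hence, on the part of our set in any plane parallel to $\Pi$, the map $\pi\varphi^\ell$ is injective and has at least this Jacobian. The area formula and Fubini's theorem give the bound. ∎

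Fix a compact set $\mathcal C\subset U\cap\operatorname{supp}\mu$ of measure greater than $0.9$ and as close to one as desired. Take $t_*$ from Sec. II and put $\tau'=\min(\tau,t_*)$. By Egorov's theorem, countably many of the above almost everywhere statements hold uniformly on a compact set $G\subset\mathcal C$ of nearly the same measure. These include the ergodic theorem for visits to $\mathcal C$ and a lower bound for the Jacobian of $\pi|_{V(q)}$. *Shrinking $G$* will mean adding statements to this list, at an arbitrarily small cost in measure.

## IV. LOCAL PERTURBATIONS OF THE NODES

Given a small rational $\gamma>0$, put
$$\Delta=e^{-\gamma n},\qquad \eta=\Delta^{1/2},$$
and let $\delta$ be the power of two in $(\Delta^{2R+3}/2,\Delta^{2R+3}]$.

Let $I$ be either $\{k\}$ or the set of all nodes. A *cell* is a tuple $\mathbf c=(\mathbf c_i)_{i\in I}$ of points of the grids $\frac{\delta}{8m}\mathbb Z^{d_i}$. A trajectory *avoids* $\mathbf c$ at time $t$ if $|x_i(t)-\mathbf c_i|>\delta$ for all $i\in I$. For $\ell\in\tau\mathbb Z\cap[0,n]$, it *crosses $\mathbf c$ at $\ell$* if both of the following hold:

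- each node $i\in I$ comes within $\delta/4$ of $\mathbf c_i$ at some time in the window $[-\ell-3\tau,-\ell]$;
- the trajectory avoids $\mathbf c$ on $[-Kn,0]$ outside this window.

We add the words *with margin* when $\delta$ and $\delta/4$ can be replaced by $2\delta$ and $\delta/8$.

**Lemma 6.** *Let $\theta\ge3\gamma$, let $n$ be large, and let $p,q\in G$ satisfy $|p-q|\le e^{-\theta n}$. Then one of the following holds.*

*(A) $|p(t)-q(t)|\le\eta$ on $[-n,0]$.*

*(B) There are $\ell\ge\theta n/(2L)$ and a cell $\mathbf c$ for all nodes such that $|p(t)-q(t)|\le\eta$ on $[-\ell,0]$, $p$ crosses $\mathbf c$ at $\ell$ with margin, and $q$ avoids $\mathbf c$ on $[-Kn,0]$ with margin.*

*Proof.* Cut $[-n,0]$ into $H=\lceil6L/\gamma\rceil$ equal intervals. By the ergodic theorem and Lemma 3, each contains a time that is isolated for both trajectories and at which both lie in $\mathcal C$. Call these times $t_1>\dots>t_H$, and put $t_0=0$, $t_{H+1}=-n$. Let $j_*\le H$ be the first index with $D(p(t_{j_*}),q(t_{j_*}))\ge\Delta$. If there is none, put $j_*=H+1$.

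For $j<j_*$ choose $|s_j|\le t_*$ with $|p(t_j)-q(t_j+s_j)|<\Delta$, taking $s_0=0$. On $[t_{j+1},t_j]$ we have
$$|p(t)-q(t+s_j)|\le\Delta e^{2Ln/H}\le\Delta^{2/3}.$$
The speed is bounded below on $\mathcal C'$, so comparison at $t_{j+1}$ gives $|s_{j+1}-s_j|\le C\Delta^{2/3}$ when $j+1<j_*$. Hence $|p(t)-q(t)|\le CH\Delta^{2/3}\le\eta$ on $[t_{j_*},0]$. If $j_*=H+1$, this is (A).

Otherwise write $\bar t=t_{j_*}$. From $\Delta\le e^{-\theta n+L|\bar t|}$ we get $|\bar t|\ge2\theta n/(3L)$. Choose $\ell$ so that $\bar t$ lies in the middle third of its window.

For each $i$, Lemma 2 gives a point $y_i$ of $p_i([\bar t-\Delta,\bar t])$ at distance at least $3\delta$ from $q_i(t)$ for $|t-\bar t|\le t_*$. It lies within $L\Delta+\eta$ of both $p_i(\bar t)$ and $q_i(\bar t)$. By isolation, it is at distance at least $n^{-3}/2$ from both curves at all $t\in[-Kn,0]$ with $|t-\bar t|\ge\tau'$. Taking the grid point nearest to $y_i$ as $\mathbf c_i$ gives (B). ∎

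A *target* is a family of sets $A$ in the state space of the nodes in $I$. It depends in a Borel way on $f,n,\mathbf c,\ell$ and on a point $z'\in\mathcal B$. It must stay unchanged when the fields $f_i$, $i\in I$, are modified inside the balls $|y-\mathbf c_i|\le\delta$. This is automatic if $A$ is defined only through trajectories that avoid $\mathbf c$ and their linearizations.

**Lemma 7.** *Fix $\mathcal B,L,K,I,\gamma$, a number $a>0$ and a target. Call $(z,z')\in\mathcal B^2$ a hit if $z(t)$ stays in $\mathcal B$ up to time $0$ and, for some $\mathbf c$ and $\ell$,*
$$z\text{ crosses }\mathbf c\text{ at }\ell,\qquad \pi_Iz(-\ell)\in A,\qquad \mathrm{Leb}\,A\le e^{-an}.$$
*Outside a shy set, every $f$ obeying the bound $L$ has the following property. For all large $n$, the hits have volume at most $e^{-an+C_2\gamma n}$, where $C_2=C_2(m,r)$.*

*Proof.* Let $0\le\Psi\le1$ be a smooth function supported in the unit ball and equal to one on the ball of radius $1/2$. To each node of an arbitrary field add
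$$\sum_{\delta'=1/2,\,1/4,\,\dots}\ \sum_{\mathbf c_i}(\delta')^{r+1}\,\omega_{i,\delta',\mathbf c_i}\,\Psi\!\left(\frac{y-\mathbf c_i}{\delta'}\right).$$
Here $\mathbf c_i$ runs over the grid of level $\delta'$, and the vectors $\omega$ are independent and uniform in $[-1,1]^{d_i}$. Level $\delta'$ has $C^r$ norm $O(\delta')$, so the law of the sum has compact support.

Fix $z,z',\mathbf c,\ell$ and all coefficients except $\omega=(\omega_{i,\delta,\mathbf c_i})_{i\in I}$. Call $\omega$ bad if the bound $L$ holds and a hit occurs with these $\mathbf c,\ell$. If some $\omega$ is bad, then $z(-\ell-3\tau)$ and $A$ do not depend on $\omega$.

Put $\Xi(\omega)=\pi_Iz(-\ell)$. Then
$$\frac{\partial\Xi}{\partial\omega_i}=\delta^{r+1}\int_{-\ell-3\tau}^{-\ell}\Psi\!\left(\frac{z_i(t)-\mathbf c_i}{\delta}\right)\pi_I\Phi(-\ell,t)\iota_i\,dt .$$
At a bad $\omega$ the weight equals one for a time at least $\delta/(4L)$, and $\|\Phi-\mathrm{Id}\|\le1/(2m)$. The least singular value of $D\Xi$ is therefore at least $\delta^{r+2}/(8L)$. Varying $\omega$ changes the field by $O(\delta^{r-1})$ in $C^2$, so $D^2\Xi$ is uniformly bounded.

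Cut the cube of values of $\omega$ into $O(\delta^{-m(r+2)})$ cubes of side $c\delta^{r+2}$. On each one that contains a bad value, $\Xi$ is injective with Jacobian at least $c\delta^{m(r+2)}$. The bad values thus have probability at most $C\delta^{-2m(r+2)}e^{-an}$.

Sum over the $O(n\delta^{-m})$ relevant pairs $(\mathbf c,\ell)$ and integrate over $z,z'$. The expected volume of hits is at most $e^{-an+(C_2-1)\gamma n}$ for a suitable $C_2$ and large $n$. Markov's inequality and the Borel–Cantelli lemma give the assertion almost surely. The assertion is a Borel property of the perturbed field alone, so its failure is shy. ∎

The targets used below are defined by open and closed conditions, with quantifiers over compact sets, and so are Borel. All their parameters, as well as $a$, are integers or rationals. We may therefore fix one prevalent set on which Lemma 1 and all these instances of Lemma 7 hold. This set is chosen before $\mu$.

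Take $\kappa=2(2R+3)\gamma$ in Lemma 4. If $p$ avoids or crosses a cell with margin, then its shadows avoid or cross it. Let $Z_n$ be the set of $(p,q)\in\Omega_n^2$ for which almost every pair of shadows is a hit. Lemmas 4 and 7 give, for large $n$,
$$(\mu\times\mu)(Z_n)\le e^{-an+C_3\gamma n}.\tag{13}$$
The constant $C_3$ may depend on $\mu$, but not on $\gamma$, $a$ or the target. If the target does not involve $z'$, we regard $Z_n$ as a set of single points $p$, and the same bound holds for $\mu(Z_n)$.

## V. GS IN NETWORKS WITH A NEGATIVE SUM OF EXPONENTS

Let $S<0$, so that $\lambda_d<0$. We begin with a covering argument of the type used in [21].

For rational $b>0$ and integer $T$, put
$$\Theta(x)=(5\sqrt m)^m\prod_j\max\bigl(1,e^{bT}\sigma_j(x)\bigr),$$
where the $\sigma_j(x)$ are the singular values of $D\varphi^T(x)$. In this section $n$ is a multiple of $T$. Let $E_n$ be the set of $n$-regular points $q$ with
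$$\prod_{j=1}^{n/T}\Theta(q(-jT))\le e^{(S'+db+\zeta)n}.\tag{14}$$
Let $E_n^{\mathbf c}$ consist of those that avoid $\mathbf c$ on $[-n,0]$.

As $T\to\infty$, the function $T^{-1}\log\Theta$ tends in $L^1(\mu)$ to $\sum_j\max(\lambda_j+b,0)$. For $b=|\lambda_d|$ this equals $S+db$. Given $\zeta$, choose $b<L+1$ close to $|\lambda_d|$, and then choose $T$ large. The ergodic theorem for $\varphi^{-T}$ shows that (14) holds eventually, outside a set of arbitrarily small measure. After shrinking $G$, we have $G\subset E_n$ for large $n$.

We claim that $E_n$ splits into at most $Ce^{(S'+db+\zeta)n}$ parts, within each of which
$$|q(t)-q'(t)|\le Ce^{-b(n+t)},\qquad -n\le t\le0.\tag{15}$$
Take a set of sufficiently small diameter $\rho$ and any point $x$ in it. Its image under $\varphi^T$ lies in a box with sides $2(\sigma_j(x)+e^{-bT})\rho$. The image can therefore be cut into at most $\Theta(x)$ sets of diameter $e^{-bT}\rho$.

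Start from a partition of $\varphi^{-n}E_n$ into boundedly many small sets, each of weight one. Repeat the cutting $n/T$ times, always using the fewest pieces and sharing the weight equally among them. By (14), every final part has weight at least $e^{-(S'+db+\zeta)n}$. This proves the claim.

**Step 1: a Hölder relation.** Choose rational $\zeta<|S|/10$ and $0<a<|S|/2$, and then $S',b,T$ as above. Choose $\gamma<b$ with $C_3\gamma<a$.

Take $I=\{k\}$. For $\ell=0$ let $A$ be the closed $2e^{-bn}$-neighborhood of $\pi E_n^{\mathbf c}$, and otherwise let $A$ be empty. The covering gives
$$\mathrm{Leb}\,A\le Ce^{(S'+\zeta)n}\le e^{-an}.$$
By (13), $\sum\mu(Z_n)<\infty$. Shrink $G$ so that it misses $Z_n$ for large $n$.

Let $p,q\in G$ satisfy $|\pi p-\pi q|\le e^{-bn}$, and suppose $D(p,q)\ge\Delta$. Lemma 2 gives a point $y\in p_k([-\Delta,0])$ at distance at least $3\delta$ from $q_k([-t_*,t_*])$. By Lemma 3(i), $y$ is at distance at least $cn^{-2}$ from both curves on $[-Kn,-\tau']$.

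Let $\mathbf c$ be the grid point nearest to $y$. Then $q\in E_n^{\mathbf c}$, and $p$ crosses $\mathbf c$ at $0$ with margin. By (10), the shadows of $p$ are hits. Hence $p\in Z_n$, a contradiction.

It follows that $|p-q(t)|<\Delta$ for some $|t|\le t_*$. Then $c|t|\le|q_k(t)-q_k|\le2\Delta$, so $|p-q|\le Ce^{-\gamma n}$. As this holds for all large multiples $n$ of $T$, we obtain (4) on $G$ with $\alpha_0=\gamma/b$.

**Step 2: neighbors in one node have a long common past.** Fix a small rational $\beta>0$ and put $\theta=\alpha_0|\lambda_d|/2$. Choose new rational parameters, in this order:

- $0<a<\beta|S|/2$;
- $\gamma<\min(\theta/3,\ \beta|\lambda_d|/2,\ a/C_3)$;
- $\zeta<\min(\gamma,\beta|S|)/10$;
- $S',b,T$ as above, with $|b+\lambda_d|<\beta|\lambda_d|$.

Let $I$ contain all nodes. For $\ell>(1-\beta)n$ let $A$ be empty. Otherwise let $A$ consist of the points $u(-\ell)$ whose trajectory avoids $\mathbf c$ on $(-\ell,0]$ and satisfies, for some $q\in E_n^{\mathbf c}$,
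$$|u(t)-q(t)|\le2\eta\ \text{ on }[-\ell,0],\qquad |\pi u(0)-\pi q|\le2e^{-bn}.$$

By (15), each part of $E_n$ has diameter at most $Ce^{-b\beta n}\le\eta$ throughout $[-\ell,0]$, and at most $Ce^{-bn}$ at time $0$. Apply Lemma 5, with $3\eta$ in place of $\eta$, to one point from each part. This gives
$$\mathrm{Leb}\,A\le Ce^{(S'+db+\zeta)n}\,e^{-dbn}\,e^{-S'\ell+\zeta n}\le Ce^{(\beta S'+2\zeta)n}\le e^{-an}.$$
Again we shrink $G$ so that it misses $Z_n$ for large $n$.

Let $p,q\in G$ satisfy $|\pi p-\pi q|\le e^{-bn}$. By Step 1, $|p-q|\le e^{-\theta n}$, so Lemma 6 applies. Alternative (B) with $\ell\le(1-\beta)n$ would put $p$ in $Z_n$. Therefore
$$|p(t)-q(t)|\le\eta\qquad\text{on }[-(1-\beta)n,0].$$

**Step 3: the regularity of the relation.** For distinct $p,q\in G$ with close projections, take the largest multiple $n$ of $T$ with $|\pi p-\pi q|\le e^{-bn}$. Put $\ell=(1-\beta)n$. By Step 2, $p-q=Mw$, where $|w|\le1$ and $M$ is a propagator as in (12).

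Let $\Pi=\Phi_q(-\ell,0)V(q)$. By (F1), the Jacobian of $\Phi_q(0,-\ell)$ on $\Pi$ is at least $e^{S'\ell-\zeta n}$. By (12), the plane $M\Pi$ tends to $V(q)$ uniformly as $n\to\infty$, and
$$J:=|\det(\pi M|_\Pi)|\ge c\,e^{S'\ell-\zeta n}.$$

Write $Mw=y_1+y_0$, with $y_1\in M\Pi$ and $\pi y_0=0$. For an orthonormal basis $e_1,\dots,e_d$ of $\Pi$,
$$J|y_0|\le|Me_1\wedge\dots\wedge Me_d\wedge y_0|=|Me_1\wedge\dots\wedge Me_d\wedge Mw|\le\|\wedge^{d+1}M\|.$$
By (9) and the argument for (12), the last norm is at most $2e^{(S'+\lambda_{d+1})\ell+\zeta n}$. Since $\pi y_1=\pi p-\pi q$, we obtain, uniformly on $G$,
$$p-q=(\pi|_{V(q)})^{-1}(\pi p-\pi q)+o(|\pi p-\pi q|)+O(|\pi p-\pi q|^{\sigma}),\tag{16}$$
where $\sigma=[(1-\beta)|\lambda_{d+1}|-2\zeta]/b$.

As $\beta\to0$, $\sigma$ tends to $\lambda_{d+1}/\lambda_d\ge1$. Apply Steps 2 and 3 along a sequence $\beta\to0$, with arbitrarily small total loss of measure. This gives (4) for every $\alpha<1$. If $\lambda_{d+1}<\lambda_d$, we can take $\sigma>1$, and (16) gives both the Lipschitz bound and differentiability.

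Finally, take such sets $G_j$ with $\mu(G_j)>1-2^{-j}$. The projection $\pi$ is injective on the $\sigma$-compact set $\bigcup_l\bigcap_{j\ge l}G_j$, which has full measure. Its inverse is the Borel map $F$. Part (a) is proved.

## VI. ABSENCE OF HÖLDER GS FOR A POSITIVE SUM OF EXPONENTS

Let $S>0$, and suppose that (4) holds on a set of positive measure. Intersect it with a set on which the statements of Sec. III, including (F3), hold uniformly. We obtain a set $G$ of positive measure with both properties.

Fix a rational $b$ with $0<b<\min(1,\lambda_1/(4d))$. Put $\rho=e^{-bn}$ and $\theta=\alpha b/2$. Choose positive rationals
$$a<\frac{S\theta}{4L},\qquad \gamma<\min\Bigl(1,\frac\theta3,\frac a{C_3}\Bigr),\qquad \zeta<\frac1{10}\min\Bigl(\gamma,\frac{S\theta}L\Bigr).$$

We estimate in two ways the measure of
$$\mathcal P_n=\{(p,q)\in G^2:\ |\pi p-\pi q|\le\rho\}.$$
Partition $\pi G$ into $O(\rho^{-d})$ sets of diameter at most $\rho$. The Cauchy–Schwarz inequality gives
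$$(\mu\times\mu)(\mathcal P_n)\ge c\rho^d.\tag{17}$$

By (4), every pair in $\mathcal P_n$ has $|p-q|\le e^{-\theta n}$ for large $n$, so Lemma 6 applies. By (F3), the pairs of type (A) have measure at most $e^{-\lambda_1n/2}\le\rho^{2d}$.

For type (B), define a target with $I$ the set of all nodes. Let $A$ be empty unless $z'$ stays in $\mathcal B$ and avoids $\mathbf c$ on $[-Kn,0]$. If it does, let $A$ consist of the points $u(-\ell)$ whose trajectory avoids $\mathbf c$ on $(-\ell,0]$ and satisfies
$$|u(t)-z'(t)|\le2\eta\ \text{ on }[-\ell,0],\qquad |\pi u(0)-\pi z'(0)|\le3\rho.$$

Let $z,z'$ be shadows of a pair $p,q$ of type (B), with $\mathbf c$ and $\ell$ from Lemma 6. By (10), $z$ crosses $\mathbf c$ at $\ell$ and $z(-\ell)\in A$. Every trajectory from $A$ stays within $3\eta$ of $q(t)$, and its projection ends within $4\rho$ of $\pi q$. Since $\ell\ge\theta n/(2L)$, Lemma 5 gives
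$$\mathrm{Leb}\,A\le C\rho^de^{-S'\ell+\zeta n}\le e^{-(db+a)n}.$$

Thus $(z,z')$ is a hit, with $db+a$ in place of $a$. By (13),
$$(\mu\times\mu)(\mathcal P_n)\le\rho^{2d}+\rho^de^{-(a-C_3\gamma)n}=o(\rho^d).$$
This contradicts (17) and completes the proof of the Theorem.

## VII. MECHANISM OF THE TRANSITION

The estimates show why the sum $S$ appears. Over a time $\ell$, the flow multiplies the $d$-volume seen in the observed node by about $e^{S\ell}$. For $S<0$, states with different pasts have too little projected volume to meet. For $S>0$, states with a long common past are too spread out to supply the neighbors that (17) requires. The sign of $\lambda_3$ alone decides neither question.

The gap between (2) and (5) occurs on open sets of systems. Let $f_1$ be a field on $\mathbb R^3$ with a chaotic uniformly hyperbolic attractor, such as a suspended Plykin attractor, whose expansion and contraction rates are at least $\lambda_*$. Let $f_2(y)=-\sigma y$ on $\mathbb R^3$, with $0<\sigma<\lambda_*$. Couple the two nodes diffusively through their first variables, with strength $\varepsilon$.

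At $\varepsilon=0$ the attractor is hyperbolic, and its stable bundle has a dominated splitting with a three-dimensional part of rate $-\sigma$. This structure persists under small perturbations, and the perturbed attractor carries a natural measure [22]. For every small $\varepsilon\ne0$ there is thus an open set of $f$ with
$$\lambda_1>0=\lambda_2>\lambda_3>-\lambda_1.$$
Criterion (2) holds throughout this set. By part (b), for prevalent $f$ in it, neither node determines the other through a Hölder relation on any set of positive measure.

Mutual coupling is essential to part (b). A uniformly but slowly contracting response is a Hölder function of its drive [4,5], although $S$ can be positive. In that case Lemma 1(iii) fails, because the response directions cannot be seen from the drive. Gröger and Hunt [23] found a related anomaly of one-way coupling for the information dimension. Our result shows that, for typical nodes, feedback of any nonzero strength removes the weak regime when $S>0$.

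The Theorem also applies to sweeps of the coupling strength, $h=\varepsilon h_0$. The perturbation laws in Lemmas 1 and 7 do not depend on $h$, and the exceptional sets are jointly Borel in $(f,\varepsilon)$. By Fubini's theorem, for prevalent $f$ the Theorem holds at almost every $\varepsilon$.

## CONCLUSION

We have proved that, in a typical mutually coupled network, the sign of $\lambda_1+\dots+\lambda_d$ decides whether a $d$-dimensional node determines the whole state through a Hölder relation. When the sum is negative, the relation has every Hölder exponent below one on sets of nearly full measure, and it is differentiable there if $\lambda_{d+1}<\lambda_d$. For three-dimensional oscillators, criterion (2) must be strengthened to (5).

The result has definite limits. It concerns prevalent systems of finite dimension and smoothness, so it does not decide a specified system, such as the exact Rössler equations. It assumes a natural measure, and it does not assert continuity of $F$ on the whole attractor. The case $S=0$ remains open. So does the possibility, for $S>0$, of a measurable relation that is not Hölder on any set of positive measure.

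## References

[1] N. F. Rulkov, M. M. Sushchik, L. S. Tsimring, and H. D. I. Abarbanel, Phys. Rev. E **51**, 980 (1995).

[2] L. Kocarev and U. Parlitz, Phys. Rev. Lett. **76**, 1816 (1996).

[3] K. Pyragas, Phys. Rev. E **54**, R4508 (1996).

[4] B. R. Hunt, E. Ott, and J. A. Yorke, Phys. Rev. E **55**, 4029 (1997).

[5] J. Stark, Physica D **109**, 163 (1997); Ergodic Theory Dynam. Systems **19**, 155 (1999).

[6] O. I. Moskalenko, A. A. Koronovskii, and A. E. Hramov, Phys. Rev. E **87**, 064901 (2013).

[7] O. I. Moskalenko, A. A. Koronovskii, A. E. Hramov, and S. Boccaletti, Phys. Rev. E **86**, 036216 (2012); arXiv:1302.4073.

[8] S. Acharyya and R. E. Amritkar, arXiv:1403.7719.

[9] A. A. Koronovskii *et al.*, arXiv:1302.4066 and arXiv:1302.4052.

[10] K. Josić, Nonlinearity **13**, 1321 (2000).

[11] R. Joly, Nonlinearity **25**, 657 (2012); arXiv:1103.1720.

[12] K. Barański, Y. Gutman, and A. Śpiewak, Nonlinearity **33**, 4940 (2020); and arXiv:2301.11918.

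[13] B. R. Hunt, T. Sauer, and J. A. Yorke, Bull. Amer. Math. Soc. **27**, 217 (1992).

[14] P. Frederickson, J. L. Kaplan, E. D. Yorke, and J. A. Yorke, J. Differential Equations **49**, 185 (1983).

[15] F. Ledrappier and L.-S. Young, Commun. Math. Phys. **117**, 529 (1988).

[16] M. Tsujii, Acta Math. **194**, 37 (2005).

[17] L. Barreira and Ya. Pesin, *Nonuniform Hyperbolicity* (Cambridge University Press, 2007).

[18] C. Pugh and M. Shub, Trans. Amer. Math. Soc. **312**, 1 (1989).

[19] F. Ledrappier and J.-M. Strelcyn, Ergodic Theory Dynam. Systems **2**, 203 (1982).

[20] M. Brin and A. Katok, in *Geometric Dynamics*, Lecture Notes in Math. **1007** (Springer, 1983), p. 30.

[21] A. Douady and J. Oesterlé, C. R. Acad. Sci. Paris **290**, 1135 (1980); F. Ledrappier, Commun. Math. Phys. **81**, 229 (1981).

[22] R. Bowen and D. Ruelle, Invent. Math. **29**, 181 (1975).

[23] M. Gröger and B. R. Hunt, Nonlinearity **26**, 2641 (2013); arXiv:1303.0030.
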